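\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rmax}{max}
\DeclareMathOperator{\re}{Re}

\title{Josefson's theorem on almost complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a locally pluripolar subset of an almost complex four-manifold, compact or not, lies in the polar set of a global quasi-plurisubharmonic function. On a compact manifold, local singularities can be made global at the cost of one logarithm. An example shows that this loss is unavoidable for non-integrable structures.
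\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 32Q60, 32U20, 32W20.

\section{Introduction}

A general almost complex manifold has no non-constant holomorphic functions, even locally. It does have many holomorphic discs, and so it has a natural notion of plurisubharmonic (p.s.h.) function. We refer to \cite{HL,HLP,P1,P2} for the resulting potential theory. Its exceptional sets are the locally pluripolar sets, whose definition is recalled in the next section. Points and embedded holomorphic discs are examples, although a disc need not be the pole set of a p.s.h. function with logarithmic singularities, see Rosay \cite{R}.

Lelong asked whether a locally pluripolar set is contained in the polar set of a single global function. Josefson \cite{J} proved this in $\C^n$. Proofs using capacities are due to Bedford--Taylor \cite{BT} and Alexander--Taylor \cite{AT}, and a quantitative version to El Mir \cite{E}. On compact manifolds one has to allow quasi-p.s.h. functions. The answer is then positive for projective manifolds (Dinh--Sibony \cite{DS}), for K\"ahler manifolds (Guedj--Zeriahi \cite{GZ}) and for all compact complex manifolds (Vu \cite{V}). For non-integrable structures, the closest work is that of Pli\'s \cite{P2,P3}. He developed the Bedford--Taylor theory in real dimension four, including Josefson's theorem on almost Stein surfaces, that is, in the presence of a strictly p.s.h. exhaustion. That hypothesis excludes every compact manifold. We settle the question in dimension four without any hypothesis.

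\begin{theorem}\label{th_main}
Let $(X,J)$ be a smooth almost complex manifold of real dimension four. Every locally pluripolar subset of $X$ is contained in $\{\varphi=-\infty\}$ for some quasi-p.s.h. function $\varphi$ on $X$.
\end{theorem}

In the almost Stein case, adding a rapidly growing convex function of the exhaustion makes $\varphi$ p.s.h., so the theorem contains that case.

Our second result measures what is lost in passing from local to global. Let $X$ be compact and $\omega$ a Hermitian form. For a non-empty open set $G$, let $\capa(G)$ be its Monge--Amp\`ere capacity, see \eqref{eq_cap}, and put
$$T(G):=\inf\big\{\exp(\sup_G\varphi):\ \varphi \text{ is $\omega$-p.s.h. on } X,\ \sup_X\varphi=0\big\}.$$

\begin{theorem}\label{th_log}
Let $(X,J,\omega)$ be a compact connected almost Hermitian manifold of real dimension four. There are constants $c,C>0$ with the following properties.
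\begin{enumerate}
\item[(a)] If $v$ is p.s.h. on an open set $U$ and $U'\Subset U$ is open, there is an $\omega$-p.s.h. function $\varphi$ on $X$ with $\varphi\le -c\log(-v)$ on $U'\cap\{v<-1\}$.
\item[(b)] $T(G)\le C\capa(G)^c$ for every non-empty open set $G$.
\end{enumerate}
Both statements are optimal up to the value of $c$. More precisely, there is an almost Hermitian structure on the real four-torus for which:
\begin{enumerate}
\item[(a$'$)] for some $v$ and $U'$ as in {\rm (a)}, no quasi-p.s.h. function $\varphi$ on $X$ satisfies $\varphi/\log(-v)\to-\infty$ as $v\to-\infty$ in $U'$;
\item[(b$'$)] there are $N>0$ and open sets $G_\epsilon\ne\varnothing$ with $\capa(G_\epsilon)\to0$ and $T(G_\epsilon)\ge\capa(G_\epsilon)^N$.
\end{enumerate}
\end{theorem}

On a compact K\"ahler surface one has the much stronger Alexander--Taylor inequality $T(G)\le C\exp(-c\capa(G)^{-1/2})$, see \cite{GZ}. By (b$'$), it fails for general almost complex structures.

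As in \cite{AT,GZ,V}, we compare the Monge--Amp\`ere mass of an extremal function with the capacity of the set carrying this mass. Since the mass is not a cohomological constant, it has to be bounded from below. In \cite{V} this rests on a comparison principle for Hermitian manifolds. Here we use an exponentially weighted inequality of the kind found in Cherrier \cite{Ch}, Tosatti--Weinkove \cite{TW} and Chu--Tosatti--Weinkove \cite{CTW}. We apply it to envelopes, which were used to bound masses on Hermitian manifolds by Guedj--Lu \cite{GL}. As in \cite{P2}, dimension four matters because the Nijenhuis tensor then contributes only first order terms to integration by parts. We apply the Monge--Amp\`ere operator only to smooth functions, and no result of \cite{P2,P3,V} is needed in the proofs.

\section{Proof of Theorem \ref{th_main}}

We may assume that $X$ is connected. A \emph{disc} is a $J$-holomorphic map from a disc of $\C$ to $X$. There is a disc through every point with any prescribed tangent vector \cite{NW}. An upper semi-continuous (u.s.c.) function $u$, not identically $-\infty$ on any component of its domain, is \emph{p.s.h.} if its pull-back by every disc is subharmonic or identically $-\infty$. It is \emph{quasi-p.s.h.} if it differs locally from a p.s.h. function by a smooth function. A set $E$ is \emph{locally pluripolar} if each of its points has a neighborhood $U$ with $E\cap U\subset\{v=-\infty\}$ for some p.s.h. function $v$ on $U$.

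Put $d^cu:=-du\circ J$. For smooth $u$, write
$$dd^cu=H(u)+A(u),$$
where $H(u)$ is of type $(1,1)$ and $A(u)$ is of type $(2,0)+(0,2)$. Then $u$ is p.s.h. if and only if $H(u)\ge0$. It is \emph{strictly p.s.h.} if $H(u)>0$. The form $du\wedge d^cu$ is a semi-positive $(1,1)$-form. Hence $du\wedge d^cv+dv\wedge d^cu$ is of type $(1,1)$, while $du\wedge d^cv-dv\wedge d^cu$ is of type $(2,0)+(0,2)$. It follows that $A$ is a derivation, so $A(u)$ depends linearly and pointwise on $du$. Since $X$ has dimension four,
\begin{equation}\label{eq_type}
\alpha\wedge\beta=0\quad\text{if $\alpha$ is of type $(1,1)$ and $\beta$ is of type $(2,0)+(0,2)$.}
\end{equation}

Let $\omega$ be a Hermitian form, that is, a smooth positive $(1,1)$-form. A quasi-p.s.h. function $\varphi$ is \emph{$\omega$-p.s.h.} if $dd^c(\varphi\circ\lambda)+\lambda^*\omega\ge0$ for every disc $\lambda$ with $\varphi\circ\lambda\not\equiv-\infty$. This property is preserved by locally uniform limits, and by decreasing limits which are finite almost everywhere. We put
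$$\omega_\varphi:=\omega+H(\varphi),\qquad \cH:=\{\varphi\in\mathcal C^\infty(X):\ \omega_\varphi>0\}.$$
We denote by $\rmax_\epsilon(a,b)$ a regularized maximum. It is smooth, convex, non-decreasing in each variable, and commutes with adding a constant. It lies between $\max(a,b)$ and $\max(a,b)+\epsilon$, and equals $\max(a,b)$ when $|a-b|\ge\epsilon$. By the chain rule it preserves both $\cH$ and the class of smooth p.s.h. functions.

We use the following three published results.
\begin{enumerate}
\item[(F1)] (Harvey--Lawson \cite{HL}.) P.s.h. functions are locally integrable. If a family of p.s.h. functions is locally bounded from above, the u.s.c. regularization of its supremum is p.s.h.
\item[(F2)] (Harvey--Lawson--Pli\'s \cite{HLP}.) On an almost complex manifold with a smooth strictly p.s.h. exhaustion, every p.s.h. function is the limit of a decreasing sequence of smooth p.s.h. functions.
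\item[(F3)] (Pli\'s \cite{P1}.) Let $B=\{p<0\}\Subset X$ be a domain, where $p$ is smooth and strictly p.s.h. near $\overline B$ and $dp\neq0$ on $\partial B$. Given a smooth positive volume form $\nu$ on $\overline B$ and a smooth function $\phi$ on $\partial B$, there is a p.s.h. function $u\in\mathcal C^\infty(\overline B)$ with $H(u)^2=\nu$ and $u=\phi$ on $\partial B$.
\end{enumerate}

From now on we fix a Hermitian form $\omega$ and a smooth exhaustion $\rho\ge0$ such that, for some constant $C_0$,
\begin{equation}\label{eq_standing}
\rho\in\cH,\qquad |d\omega|\le C_0,\qquad |A(u)|\le C_0|du|\quad\text{for all smooth } u.
\end{equation}
All norms are taken with respect to $\omega$. If $X$ is compact, we take any $\omega$ and $\rho=0$. Otherwise, we start with any $\rho$ and any Hermitian form $\omega_0$, and put $\omega:=f^{-2}\omega_0$. Here $f=\sum\epsilon_i\chi_i$ for a locally finite partition of unity $(\chi_i)$ with compact supports. If the $\epsilon_i>0$ are small enough, then $|df|_{\omega_0}\le1$ and $f$ is smaller than a prescribed positive continuous function. The $\omega$-norm of a $k$-form is $f^k$ times its $\omega_0$-norm, so \eqref{eq_standing} can be achieved.

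Functions are integrated against $\omega^2$. We define the elliptic operator $L$ and normalize the norm of $1$-forms by
$$H(u)\wedge\omega=(Lu)\,\omega^2,\qquad du\wedge d^cu\wedge\omega=|du|^2\omega^2 .$$
Then $|H(u)|\lesssim Lu$ for smooth p.s.h. $u$, and $L(u^2)=2uLu+2|du|^2$ for all smooth $u$. If $L^*$ is the formal adjoint of $L$ and $\chi$ is a test function, we get
\begin{equation}\label{eq_cacc}
\int\chi Lu=\int uL^*\chi,\qquad 2\int\chi|du|^2=\int u^2L^*\chi-2\int\chi uLu .
\end{equation}
Finally, put $p_x:=\frac14\dist(x,\cdot)^2$, using the Riemannian metric $\omega(\cdot,J\cdot)$. We have $H(p_x)=\omega$ at $x$. Therefore, for small $r$,
\begin{equation}\label{eq_p}
(1-C_1r)\,\omega\le H(p_x)\le(1+C_1r)\,\omega\quad\text{on }\overline{B}(x,r),
\end{equation}
uniformly for $x$ in a compact set. In particular (F2) and (F3) apply to small balls.

\begin{lemma}\label{le_parts}
If $u,v$ are smooth and $\chi$ is a test function, then
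$$\Big|\int\big(\chi H(u)-uH(\chi)\big)\wedge H(v)\Big|\lesssim\int\big(|\chi||du|+|u||d\chi|+|d\chi||du|\big)|dv| .$$
\end{lemma}

\begin{proof}
Put $\beta:=d\chi\wedge d^cu-du\wedge d^c\chi$. We have
$$\chi\,dd^cu-u\,dd^c\chi+\beta=d(\chi\,d^cu-u\,d^c\chi).$$
Multiply by the closed form $dd^cv$ and integrate. By \eqref{eq_type},
$$\int\big(\chi H(u)-uH(\chi)\big)\wedge H(v)=-\int\big(\chi A(u)-uA(\chi)+\beta\big)\wedge A(v).$$
The lemma now follows from \eqref{eq_standing}.
\end{proof}

This gives an inequality of Chern--Levine--Nirenberg type.

\begin{lemma}\label{le_cln}
Let $B'\Subset B\Subset X$ be open sets. There is $C>0$ such that every smooth p.s.h. function $\psi$ on $B$ with $-M\le\psi\le0$ satisfies
$$\int_{B'}H(\psi)^2\le CM\|\psi\|_{L^1(B)} .$$
\end{lemma}

\begin{proof}
On each compact subset of $B$, the first identity in \eqref{eq_cacc} gives $\int|H(\psi)|\lesssim\|\psi\|_{L^1(B)}$. The second one then gives $\int|d\psi|^2\lesssim M\|\psi\|_{L^1(B)}$. The same bound holds for $\int\psi^2$ and for $\int|\psi||H(\psi)|$. Apply Lemma \ref{le_parts} with $u=v=\psi$ and with $\chi\ge0$ equal to $1$ on $B'$.
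\end{proof}

If $\varphi\in\cH$, then $H(\varphi+2p_x)\ge\omega_\varphi$ on a fixed neighborhood of $x$. So the lemma and its proof show the following:
\begin{equation}\label{eq_bounded}
\begin{gathered}
\text{if $(\varphi_j)\subset\cH$ is locally uniformly bounded, then the masses of}\\
\text{$\omega\wedge\omega_{\varphi_j}$, $|d\varphi_j|^2\omega^2$ and $\omega_{\varphi_j}^2$ are locally uniformly bounded.}
\end{gathered}
\end{equation}

For an open set $G\subset X$, define
\begin{equation}\label{eq_cap}
\capa(G):=\sup\Big\{\int_G\omega_\varphi^2:\ \varphi\in\cH,\ -1\le\varphi\le\rho\Big\}.
\end{equation}
This set function is monotone and countably subadditive.

\begin{lemma}\label{le_sublevel}
Let $v$ be p.s.h. on an open set $U$, and let $U'\Subset U$ be open. There is $C>0$ such that $\capa\big(U'\cap\{v<-t\}\big)\le C/t$ for all $t\ge1$.
\end{lemma}

\begin{proof}
By subadditivity, we may assume that $U'\Subset B\Subset U$, where $B$ and $U$ are small balls centered at a point $x$. Subtracting a positive constant from $v$ enlarges its sublevel sets, so we may also assume $v<0$ on $\overline B$. By (F2) there are smooth p.s.h. functions $v_k$ decreasing to $v$. They are negative on $\overline B$ for large $k$.

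Let $\varphi$ be as in \eqref{eq_cap}. For suitable constants $M,M'$ independent of $\varphi$, the function $u:=\varphi+2p_x-M'$ satisfies $-M\le u\le0$ and $H(u)\ge\omega_\varphi$ on $B$. For $0<\epsilon<1$, put
$$\psi:=\rmax_\epsilon\big(u,(M+1)v_k/t\big)-\epsilon .$$
This function is smooth and p.s.h. on $B$. It satisfies $-M-1\le\psi\le0$ and $\psi\ge(M+1)v/t-\epsilon$, and it equals $u-\epsilon$ on $\{v_k<-t\}$. Lemma \ref{le_cln} yields
$$\int_{U'\cap\{v_k<-t\}}\omega_\varphi^2\le\int_{U'}H(\psi)^2\lesssim t^{-1}\|v\|_{L^1(B)}+\epsilon .$$
Let $\epsilon\to0$ and $k\to\infty$.
\end{proof}

The next lemma is our lower bound for the mass. For $\Lambda\ge1$, put
$$\eta(t):=t^2e^{-\Lambda t}\ \text{ for } t\le0,\qquad \eta(t):=0\ \text{ for } t\ge0 .$$
The function $\eta$ is of class $\mathcal C^1$ and satisfies $-\eta'\ge\Lambda\eta$.

\begin{lemma}\label{le_mass}
There is $\Lambda\ge1$, depending only on $C_0$, such that
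$$\int_X\eta(\varphi)\,\omega^2\le2\int_X\eta(\varphi)\,\omega_\varphi^2$$
for every $\varphi\in\cH$ with $\{\varphi<0\}\Subset X$.
\end{lemma}

\begin{proof}
By \eqref{eq_type}, we have $\omega_\varphi^2-\omega^2=dd^c\varphi\wedge(2\omega+dd^c\varphi)-A(\varphi)^2$. Stokes' formula and \eqref{eq_type} give
\begin{align*}
\int\eta(\varphi)(\omega_\varphi^2-\omega^2)={}&-\int\eta'(\varphi)\,d\varphi\wedge d^c\varphi\wedge(\omega+\omega_\varphi)\\
&+2\int\eta(\varphi)\,d^c\varphi\wedge d\omega-\int\eta(\varphi)A(\varphi)^2 .
\end{align*}
Note that $d\varphi\wedge d^c\varphi\wedge\omega_\varphi\ge0$. By \eqref{eq_standing}, the right-hand side is therefore at least
$$\int\eta(\varphi)\big((\Lambda-C)|d\varphi|^2-C|d\varphi|\big)\,\omega^2,$$
where $C$ depends only on $C_0$. For $\Lambda$ large, the expression in parentheses is at least $-1/2$.
\end{proof}

We fix such a $\Lambda$ and turn to envelopes. Let $F\le\rho$ be a smooth function equal to $\rho$ outside a compact set. Define
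$$\cF:=\{\varphi\in\cH:\ \sup_X(\varphi-F)<0\},\qquad V=V_F:=\sup_{\varphi\in\cF}\varphi .$$
Put $m:=\inf_X(F-\rho)-1$. Then $\rho+m\in\cF$ and $m\le F-1$. The regularized maximum of two elements of $\cF$ belongs to $\cF$ if $\epsilon$ is small. By Lindel\"of's property, there is thus a sequence $(\varphi_j)\subset\cF$ increasing pointwise to $V$, with $\varphi_1=\rho+m$. In particular $V$ is lower semi-continuous.

We will twice use the following gluing property. Let $B$ be a small ball and $\psi\in\mathcal C^\infty(\overline B)$. Then
\begin{equation}\label{eq_glue}
\omega_\psi>0\text{ on }B,\quad \psi<F\text{ on }\overline B,\quad \psi\le\varphi_j\text{ on }\partial B\quad\Longrightarrow\quad\psi\le V\text{ on }B.
\end{equation}
Indeed, $\rmax_\epsilon(\psi-2\epsilon,\varphi_j)$ equals $\varphi_j$ near $\partial B$. For small $\epsilon$, it extends by $\varphi_j$ to an element of $\cF$.

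\begin{lemma}\label{le_cont}
The function $V$ is continuous. Consequently $\varphi_j\to V$ locally uniformly, and $V$ is $\omega$-p.s.h.
\end{lemma}

\begin{proof}
Let $V^*$ be the u.s.c. regularization of $V$. Fix $0<\delta<1$ and put $w:=(1-\delta)V^*+\delta m$, so that $w\le F-\delta$. It suffices to prove $w\le V$. Indeed, letting $\delta\to0$ then gives $V^*=V$, and Dini's theorem applies.

Suppose that $s:=\sup_X(w-V)>0$. The function $w-V$ is u.s.c. and at most $-\delta\rho-m$, so it attains the value $s$ at some point $x$. By \eqref{eq_p} and (F1), the function $w+(1-2\delta/3)p_x$ is p.s.h. on $B(x,2r)$ for small $r$. We may also assume that $(1-\delta/3)H(p_x)<\omega$ there. By (F2), choose smooth p.s.h. functions $u_k$ decreasing to $w+(1-2\delta/3)p_x$ on this ball.

Let $B:=B(x,r)$ and $0<\kappa<\min(s,\delta r^2/12)$. Put
$$\psi_k:=u_k-(1-\delta/3)p_x-s+\kappa .$$
Then $\omega_{\psi_k}>0$, and $\psi_k$ decreases to $w-\delta p_x/3-s+\kappa$. This limit is less than $F$ on $\overline B$ and less than $V$ on $\partial B$. The continuous functions $\psi_k-F$ and $\psi_k-\varphi_k$ decrease with $k$. By compactness, they are negative for large $k$ on $\overline B$ and on $\partial B$ respectively. So \eqref{eq_glue} gives $\psi_k\le V$ on $B$. This is impossible, because $\psi_k(x)\ge V(x)+\kappa$.
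\end{proof}

Next we show that the mass of $\varphi_j$ concentrates on the contact set. The form $\omega$ need not have local potentials. We therefore solve Dirichlet problems on small balls, where \eqref{eq_p} provides approximate potentials, and add up the errors.

\begin{proposition}\label{pr_contact}
For every compact set $K\subset\{V<F\}$, we have $\int_K\omega_{\varphi_j}^2\to0$.
\end{proposition}

\begin{proof}
In this proof the implicit constants do not depend on $x\in K$, on $j$, or on the small radius $r$. Put $\delta:=C_1r$ and $B:=B(x,r)$. By Lemma \ref{le_cont}, we can take $r$ so small that $\delta\le1/2$ and
\begin{equation}\label{eq_room}
\max_{\overline B}V+r^2/4<\min_{\overline B}F\quad\text{for all }x\in K.
\end{equation}
With $r$ fixed, we take $j$ so large that $V-\varphi_j\le r^3$ on all these balls.

Put $q:=p_x-r^2/4$, which is negative in $B$ and zero on $\partial B$. Choose $0<\tau\le r$ with $\tau\omega^2<\omega_{\varphi_j}^2$ on $\overline B$. By (F3), there is a p.s.h. function $u\in\mathcal C^\infty(\overline B)$ with
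$$H(u)^2=\tau\omega^2,\qquad u=\varphi_j\ \text{ on }\partial B .$$
We claim that
\begin{equation}\label{eq_squeeze}
\varphi_j+\frac{q}{1-\delta}\le u\le V+\frac{q}{1+\delta}\quad\text{on }B.
\end{equation}
If the first inequality failed, $\varphi_j+q/(1-\delta)-u$ would have an interior maximum. At that point \eqref{eq_p} would give $\omega_{\varphi_j}\le H(u)$, contradicting the choice of $\tau$. For the second inequality, put $\psi:=u-q/(1+\delta)$. We have $\omega_\psi\ge H(u)>0$ and $\psi=\varphi_j$ on $\partial B$. The maximum principle for $u$ and \eqref{eq_room} give $\psi<F$ on $\overline B$. Hence \eqref{eq_glue} applies, and the claim is proved.

Put $h:=\varphi_j+q$ and $g:=u-h$. By \eqref{eq_p} and \eqref{eq_squeeze},
$$H(h)=\omega_{\varphi_j}+O(r),\qquad dh=d\varphi_j+O(r),\qquad |g|\lesssim r^3 .$$
Define
$$\sigma:=\int_B\big(\omega\wedge\omega_{\varphi_j}+(1+|d\varphi_j|^2)\,\omega^2\big)\gtrsim r^4 .$$
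Then $\int_B(|H(h)|+|dh|^2)\lesssim\sigma$. All cut-off functions below take values in $[0,1]$ and have derivatives of order $k$ bounded by $O(r^{-k})$, for $k=1,2$.

Take first a cut-off function $\chi_1$ supported in $B$ and equal to $1$ on $B(x,3r/4)$. By \eqref{eq_cacc},
$$\int_{B(x,3r/4)}|H(u)|\lesssim\int\chi_1Lu=\int\chi_1Lh+\int gL^*\chi_1\lesssim\sigma+r^5\lesssim\sigma .$$
So $\int_{B(x,3r/4)}|Lg|\lesssim\sigma$. The second identity in \eqref{eq_cacc} now gives
$$\int_{B(x,r/2)}|dg|^2\lesssim r^8+r^3\sigma\lesssim r^3\sigma .$$
Consequently $v:=u+h=2h+g$ satisfies $\int_{B(x,r/2)}(|H(v)|+|dv|^2)\lesssim\sigma$.

Let $\chi$ be a cut-off function supported in $B(x,r/2)$ and equal to $1$ on $B(x,r/4)$. We have $H(u)^2-H(h)^2=H(g)\wedge H(v)$. Lemma \ref{le_parts} and the Cauchy--Schwarz inequality give
\begin{align*}
\Big|\int\chi\big(H(u)^2-H(h)^2\big)\Big|
&\lesssim\int_{B(x,r/2)}\big(r|H(v)|+r^{-1}|dg||dv|+r^2|dv|\big)\\
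&\lesssim r\sigma+r^{1/2}\sigma+r^4\sigma^{1/2}\lesssim r^{1/2}\sigma .
\end{align*}
Moreover $\int\chi H(u)^2\lesssim r\sigma$ and $\big|\int\chi(H(h)^2-\omega_{\varphi_j}^2)\big|\lesssim r\sigma$. We conclude that
$$\int_{B(x,r/4)}\omega_{\varphi_j}^2\lesssim r^{1/2}\sigma .$$

Let $x$ run through a maximal $r/4$-separated subset of $K$. The balls $B(x,r/4)$ cover $K$, and the balls $B(x,r)$ have overlap bounded independently of $r$. By \eqref{eq_bounded}, the sum of the corresponding numbers $\sigma$ is bounded independently of $r$ and $j$. Thus $\limsup_j\int_K\omega_{\varphi_j}^2\lesssim r^{1/2}$. Letting $r\to0$ completes the proof.
\end{proof}

We can now prove the main estimate. It says that there is an $\omega$-p.s.h. function below any obstacle whose sublevel sets have rapidly decreasing capacity.

\begin{proposition}\label{pr_minorant}
Let $h:X\to[-\infty,\infty)$ be u.s.c. with $h\le\rho$, and assume that
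$$S(h):=\sum_{k\ge0}e^{2\Lambda k}\capa\big(\{h<-k\}\big)<\infty .$$
Then there is an $\omega$-p.s.h. function $\varphi\le h$ on $X$ with
$$\int_X\min(\varphi,0)^2\,\omega^2\le C\,S(h),$$
where $C$ depends only on $\Lambda$.
\end{proposition}

\begin{proof}
Consider first the case where $h=F$ is as above. By \eqref{eq_bounded}, after passing to a subsequence, $\omega_{\varphi_j}^2$ converges weakly to a measure $\mu$. By Proposition \ref{pr_contact}, $\mu$ is carried by $\{V=F\}$. The functions $\eta(\varphi_j)$ are supported in the compact set $\{\rho\le-m\}$ and converge uniformly to $\eta(V)$. Lemma \ref{le_mass} therefore gives
\begin{equation}\label{eq_limit}
\int_X\eta(V)\,\omega^2\le2\int_{\{V=F\}}\eta(F)\,d\mu .
\end{equation}

For an integer $k\ge0$, the set $\{V=F\}\cap\{-k-1\le F<-k\}$ is contained in the relatively compact open set
$$W_k:=\{F<-k\}\cap\{V>-k-2\}.$$
For large $j$ we have $\varphi_j>-k-3$ on $W_k$. The function
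$$\psi_j:=\frac{\rmax_1(\varphi_j,-k-4)-1}{k+5}$$
belongs to $\cH$ and satisfies $-1\le\psi_j\le\rho$. On $W_k$ it equals $(\varphi_j-1)/(k+5)$, so $\omega_{\varphi_j}\le(k+5)\omega_{\psi_j}$ there. Since $W_k$ is open,
$$\mu(W_k)\le\liminf_j\int_{W_k}\omega_{\varphi_j}^2\le(k+5)^2\capa\big(\{F<-k\}\big).$$
Inserting this in \eqref{eq_limit}, we obtain
$$\int_X\min(V,0)^2\,\omega^2\le2\sum_{k\ge0}(k+1)^2(k+5)^2e^{\Lambda(k+1)}\capa\big(\{F<-k\}\big)\le C\,S(F).$$
So $\varphi:=V_F$ has the required properties.

In general, $\rho-h$ is non-negative and lower semi-continuous, hence an increasing limit of non-negative test functions. Thus $h$ is the decreasing limit of functions $F_i$ of the preceding type, and $S(F_i)\le S(h)$. The $\omega$-p.s.h. functions $V_{F_i}$ decrease to a function $\varphi\le h$. By monotone convergence, $\varphi$ satisfies the stated estimate. In particular it is finite almost everywhere, and so it is $\omega$-p.s.h.
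\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_main}]
Let $E$ be locally pluripolar. It is covered by countably many sets $U_i'\cap\{v_i=-\infty\}$, where $v_i$ is p.s.h. on $U_i$ and $U_i'\Subset U_i$ is open. By Lemma \ref{le_sublevel} and countable subadditivity, $E$ has open neighborhoods of arbitrarily small capacity. Choose open sets $G_0\supset G_1\supset\cdots\supset E$ with $\capa(G_k)\le e^{-3\Lambda k}$.

Put $h:=\rho$ outside $G_0$, $h:=-k-1$ on $G_k\setminus G_{k+1}$, and $h:=-\infty$ on $\bigcap_kG_k$. This function is u.s.c., and $\{h<-k\}=G_k$ for $k\ge0$. Hence $S(h)<\infty$. Proposition \ref{pr_minorant} gives an $\omega$-p.s.h. function $\varphi\le h$, and $\varphi=-\infty$ on $E$.
\end{proof}

\section{Proof of Theorem \ref{th_log}}

Now $X$ is compact and $\rho=0$. We take $c:=1/(3\Lambda)$.

\begin{proof}[Proof of {\rm (a)} and {\rm (b)}]
For (a), put $h:=-c\log(-v)$ on the open set $U'\cap\{v<-1\}$ and $h:=0$ elsewhere. This function is u.s.c., and
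$$\{h<-k\}=U'\cap\{v<-e^{3\Lambda k}\}.$$
Lemma \ref{le_sublevel} shows that $S(h)<\infty$, so Proposition \ref{pr_minorant} applies.

For (b), we may assume $0<\capa(G)<1$, because $T(G)\le1$ and non-empty open sets have positive capacity. Let $M$ be the integer part of $(2\Lambda)^{-1}\log(1/\capa(G))$. Put $h:=-M$ on $G$ and $h:=0$ elsewhere. Then $S(h)\le e^{2\Lambda M}\capa(G)\le1$. Proposition \ref{pr_minorant} gives an $\omega$-p.s.h. function $\varphi\le h$ with $\int_X\varphi^2\le C$. Hence $\sup_X\varphi\ge-C'$, with $C'$ independent of $G$. It follows that
$$T(G)\le e^{-M+C'}\le e^{C'+1}\capa(G)^{c}.\qedhere$$
\end{proof}

It remains to construct the example. Let $Y:=\C/(\Z+i\Z)$ and $X:=Y\times Y$, with coordinates $(z,w)$. Choose a smooth function $b:Y\to\C$ with $b(w)=\overline w$ for $|w|<1/4$. Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by
$$dz\quad\text{and}\quad dw-b(w)\,d\overline z .$$
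Fix a Hermitian form $\omega$ invariant under translations in $z$. A map $\zeta\mapsto(z(\zeta),w(\zeta))$ is a disc if and only if $z$ is holomorphic and $w_{\overline\zeta}=b(w)\overline{z'}$. In particular, the tori $\{z\}\times Y$ are $J$-holomorphic for their usual complex structure.

Along a disc in $\{0<|w|<1/4\}$, we compute
$$(\log|w|)_\zeta=\frac12\Big(\frac{w_\zeta}{w}+\frac{w}{\overline w}\,z'\Big),\qquad
(\log|w|)_{\zeta\overline\zeta}=2|z'|^2-2\re\Big(\overline{z'}\,\frac{\overline w}{w}\,(\log|w|)_\zeta\Big).$$
Put $t:=-\log|w|$ and $\ell:=-\log t$. Then $\ell_\zeta=(\log|w|)_\zeta/t$ and
\begin{equation}\label{eq_ell}
\ell_{\zeta\overline\zeta}=\frac2t|z'|^2-2\re\Big(\overline{z'}\,\frac{\overline w}{w}\,\ell_\zeta\Big)+|\ell_\zeta|^2 .
\end{equation}
The next two lemmas show that, along the curve $\{w=0\}$, a local p.s.h. function can have a singularity of size $t^{1/4}$, whereas the size of a global singularity is limited to $\log t$.

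\begin{lemma}\label{le_local}
The function $v:=-e^{-|z|^2}t^{1/4}$, extended by $-\infty$ on $\{w=0\}$, is p.s.h. on $U:=\{|z|<1/2,\ |w|<1/4\}$.
\end{lemma}

\begin{proof}
Since $v$ is continuous with values in $[-\infty,0)$, it is enough to check subharmonicity along discs where $w\ne0$. There $v=-e^{-s}$ with $s:=\ell/4+|z|^2$, so we need $s_{\zeta\overline\zeta}\ge|s_\zeta|^2$. By \eqref{eq_ell} and the bound $|z|<1/2$,
$$s_{\zeta\overline\zeta}\ge\tfrac14|\ell_\zeta|^2-\tfrac12|z'||\ell_\zeta|+|z'|^2,\qquad
|s_\zeta|^2\le\tfrac18|\ell_\zeta|^2+\tfrac12|z'|^2 .$$
The difference is at least $\frac18(|\ell_\zeta|-2|z'|)^2\ge0$.
\end{proof}

\begin{lemma}\label{le_global}
Put $G_\epsilon:=\{|w|<\epsilon\}$. There is $a>0$ such that every $\omega$-p.s.h. function $\varphi$ on $X$ satisfies
$$\sup_{G_\epsilon}\varphi\ge\sup_X\varphi-a\log\log(1/\epsilon)\quad\text{for }0<\epsilon<e^{-5}.$$
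\end{lemma}

\begin{proof}
Through a point with $0<|w|\le e^{-4}$, take a disc which at this point has $z'=1$ and $w_\zeta=(2t-1)w^2/\overline w$. Its tangent vector is bounded independently of the point. It satisfies $\ell_\zeta=w/\overline w$, so \eqref{eq_ell} gives $\ell_{\zeta\overline\zeta}=2/t-1\le-1/2$ there.

Let $\gamma(w)$ be a smooth strictly superharmonic function on $Y\setminus\{0\}$, for instance a Green function of $Y$ with the appropriate sign. After multiplying by a small positive constant and adding a constant, we may assume that $-\log5<\gamma<-\log4$ outside $\{|w|<e^{-5}\}$. Define
$$u:=\begin{cases}\ell&\text{if }0<|w|\le e^{-5},\\ \min(\ell,\gamma)&\text{if }e^{-5}\le|w|\le e^{-4},\\ \gamma&\text{elsewhere.}\end{cases}$$
This is a negative continuous function on $X\setminus\{w=0\}$.

Let $x\in X\setminus\{w=0\}$. One of the functions $\ell,\gamma$, call it $u_x$, satisfies $u_x(x)=u(x)$ and $u_x\ge u$ near $x$. If $u_x=\ell$, let $\lambda$ be the disc through $x$ chosen above. If $u_x=\gamma$, let $\lambda$ be the disc through $x$ with $z'=0$ and $w_\zeta=1$. For a sufficiently large $a$, independent of $x$, we have
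$$\lambda^*\omega+a\,dd^c(u_x\circ\lambda)<0\quad\text{near the center of the disc.}$$
So if $\varphi(x)>-\infty$, the function $(\varphi-au_x)\circ\lambda$ is strictly subharmonic near the center. It follows that $\varphi-au$ has no finite local maximum at $x$.

Hence, for $0<\epsilon'<\epsilon$, the maximum of $\varphi-au$ on $X\setminus G_{\epsilon'}$ is attained on $\{|w|=\epsilon'\}$. Since $u<0$, this gives
$$\sup_X\varphi\le\sup_{G_\epsilon}\varphi+a\log\log(1/\epsilon').$$
Let $\epsilon'$ increase to $\epsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_log}]
Let $v$ be as in Lemma \ref{le_local} and let $U':=\{|z|<1/4,\ |w|<1/8\}$. Finitely many translates of $U'$ in the variable $z$ cover $G_{1/8}$.

Suppose that a quasi-p.s.h. function $\varphi$ satisfies $\varphi/\log(-v)\to-\infty$ as $v\to-\infty$ in $U'$. After scaling and subtracting a constant, $\varphi$ is negative and $\omega$-p.s.h. The average $\psi$ of the corresponding translates of $\varphi$ is $\omega$-p.s.h. It satisfies $\psi/\log t\to-\infty$ as $w\to0$, uniformly in $z$. This contradicts Lemma \ref{le_global} and proves (a$'$).

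Finally, apply Lemma \ref{le_sublevel} to $v$ and its translates, and use Lemma \ref{le_global}. For small $\epsilon$ we get
$$\capa(G_\epsilon)\lesssim\big(\log(1/\epsilon)\big)^{-1/4},\qquad T(G_\epsilon)\ge\big(\log(1/\epsilon)\big)^{-a}.$$
So (b$'$) holds with $N:=4a+1$ and $\epsilon$ small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} H. Alexander and B. A. Taylor, \emph{Comparison of two capacities in $\C^n$}, Math. Z. 186 (1984).

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem{Ch} P. Cherrier, \emph{\'Equations de Monge--Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. 111 (1987).

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{The Monge--Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. 21 (2019).

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. 81 (2006).

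\bibitem{E} H. El Mir, \emph{Fonctions plurisousharmoniques et ensembles polaires}, S\'eminaire Lelong--Skoda, Lecture Notes in Math. 822, Springer, 1980.

\bibitem{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes}, Algebr. Geom. 9 (2022).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005).

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Potential theory on almost complex manifolds}, Ann. Inst. Fourier 65 (2015).

\bibitem{HLP} F. R. Harvey, H. B. Lawson and S. Pli\'s, \emph{Smooth approximation of plurisubharmonic functions on almost complex manifolds}, Math. Ann. 366 (2016).

\bibitem{J} B. Josefson, \emph{On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$}, Ark. Mat. 16 (1978).

\bibitem{NW} A. Nijenhuis and W. B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. 77 (1963).

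\bibitem{P1} S. Pli\'s, \emph{The Monge--Amp\`ere equation on almost complex manifolds}, Math. Z. 276 (2014).

\bibitem{P2} S. Pli\'s, \emph{Monge--Amp\`ere operator on four dimensional almost complex manifolds}, J. Geom. Anal. 26 (2016).

\bibitem{P3} S. Pli\'s, preprint on pluripotential theory on almost complex surfaces (cited from memory, for attribution only).

\bibitem{R} J.-P. Rosay, \emph{Pluri-polarity in almost complex structures}, Math. Z. 265 (2010).

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).

\bibitem{V} D.-V. Vu, \emph{Locally pluripolar sets are pluripolar}, Internat. J. Math. 30 (2019).

\end{thebibliography}

\end{document}
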